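\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,enumerate,url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{existence}}
\newtheorem*{thmB}{Theorem \ref{uniqueness}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\mk}{\mathbf{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\foa}[1]{P\langle #1\rangle}

\begin{document}

\title{Sullivan minimal models from decomposable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cirici and Roig that $r$-connected algebras over an $r$-tame operad have Sullivan minimal models. The generators are a complement to the coboundaries in the cocycles of one complex, the cone of the map from the decomposable elements to the given algebra. No hypothesis on cohomology is carried through the construction. Uniqueness of the model follows from a single lifting lemma.
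\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sullivan \cite{Su} builds the minimal model $f:\M\to A$ of a commutative differential graded algebra by adjoining generators, one degree after another. Cirici and Roig \cite{CR} extended this construction to algebras over tame operads. Most of the work in their proof goes into controlling cohomology: new generators kill some classes and create others, and after each extension one has to check that the earlier progress has not been lost. The purpose of this note is to remove that work.

Let $P$ be an operad in cochain complexes over a field $\mk$ of characteristic zero, with $P(1)=\mk$ and with $P(0)$ equal to $0$ or $\mk$. Fix an integer $r\geq 0$. Following \cite{CR}, call $P$ \emph{$r$-tame} if its non-zero homogeneous operations of arity $m\geq 2$ have degree greater than $(1-m)(1+r)$. Call a $P$-algebra $A$ \emph{$r$-connected} if its unit $\eta:P(0)\to A$ is an isomorphism on cohomology in all degrees $\leq r$. A \emph{Sullivan $r$-minimal model} of $A$ is a quasi-isomorphism $\M\to A$, where $\M$ is obtained from $P(0)$ by freely adjoining generators of non-decreasing degrees $>r$, the differential of each involving only earlier ones. The main result of \cite{CR} is Theorem 4.6 there, which we prove in the following form.

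\begin{thmA}
Suppose that $P$ is $r$-tame and that $A$ is an $r$-connected $P$-algebra. Then $A$ admits a Sullivan $r$-minimal model $f:\M\to A$, and $\M$ coincides with $P(0)$ in degrees $\leq r$. If $A$ is $(r+1)$-connected, and $H^*(A)$ and $P$ are of finite type, then $\M$ can be taken of finite type.
\end{thmA}

Here is the idea. Write $\M=V\oplus D$, where $V$ is the space of generators and $D$ is spanned by $P(0)$ and the decomposable elements. Let $Z^n$ and $B^n$ be the cocycles and coboundaries of the cone of $f|_D:D\to A$. By linear algebra, $f$ is a quasi-isomorphism as soon as the map $v\mapsto(dv,fv)$ gives
\[
Z^n=B^n\oplus V^n\quad\text{for every }n .
\]
By tameness, $B^n$ depends only on the generators of degree $<n$, and $Z^n$ only on those of degree $\leq n$. So while we adjoin generators of degree $n$, the space $B^n$ stays fixed and $Z^n$ can only grow. We take a complement of $B^n$ in $Z^n$ as generators, and each time $Z^n$ grows we take the increment as further generators. In the union, the displayed equation holds by construction.

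We also give a direct proof of the companion result \cite[Theorem 5.3]{CR}.

\begin{thmB}
Suppose that $P$ is $r$-tame and that $f:\M\to A$ and $f':\M'\to A$ are Sullivan $r$-minimal models. Then some morphism $g:\M\to\M'$ satisfies $f'g\simeq f$. Every such $g$ is an isomorphism, and any two are homotopic.
\end{thmB}

\begin{remarks}
We compare these proofs with the earlier ones.
\begin{enumerate}[(1)]
\item \textit{Earlier proofs of existence.}
The step by step proofs maintain the hypothesis that the partial model is an isomorphism on cohomology up to some degree and a monomorphism in the next. See \cite[\S7]{BG}, \cite{GM} and the concise account \cite{An} for commutative algebras. In \cite{CR} this takes a comparison of two cones, the five lemma, and a separate argument for the remaining kernel. Another route, in \cite[\S14]{FHT}, constructs a non-minimal model and then splits off a contractible factor. The proof below has no cohomological induction hypothesis, no exact sequence and no cancellation step. It never computes the cohomology of a partial model.

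\item \textit{What is borrowed.}
The extensions we use, with countably many in each degree, are Sullivan's, and we arrive at the same model. The degree estimate of Lemma \ref{degrees} is the one behind Lemmas 4.4 and 4.5 of \cite{CR}; we reprove it. Taking generators from the cone of a partial model is standard, for algebras \cite{GM,CR} and for operads \cite{GNPR}. When one extension per degree suffices, our recipe is exactly that one. Lemma \ref{criterion} is an elementary relative of the Whitehead exact sequence of a minimal algebra (see \cite{Be}). What we have not found in the literature is its use in place of the induction hypothesis.

\item \textit{Earlier proofs of uniqueness.}
In \cite{CR}, uniqueness rests on a lifting property, the transitivity of homotopy, a bijection between sets of homotopy classes, and a lemma of G\'omez-Tato \cite{GT} on sections of quasi-isomorphisms. Lemma \ref{lifting} proves the first and the last of these together, by the classical argument with elements (compare \cite[\S\S12, 14]{FHT}). With the usual path objects, the other two are then not needed.

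\item \textit{Two conventions.}
We make explicit two points that the proof in \cite{CR} uses tacitly. The sequence of extensions is well ordered, and it may be longer than $\mathbb N$; both constructions have length at most $\omega^2$. In the finite type clause, and only there, $P$ is of finite type. Neither point weakens the theorem. Example \ref{length} shows that existence fails for sequences indexed by $\mathbb N$. Example \ref{finite} shows that the finite type clause fails for \emph{every} tame operad that is not of finite type.
\end{enumerate}
\end{remarks}

Section \ref{prelim} contains the definitions and the degree estimate. Existence is proved in Section \ref{models} and uniqueness in Section \ref{unique}. Section \ref{last} treats existence for homological gradings and gives the two examples.

\section{Preliminaries}\label{prelim}

This section fixes notation and isolates the one use of tameness. Complexes are unbounded and morphisms of algebras are strict. A graded vector space is of \emph{finite type} if it is finite dimensional in each degree, and $P$ is of finite type if every $P(m)$ is. From now on $P$ is an $r$-tame operad as in the introduction. The characteristic of $\mk$ will matter only when we come to homotopies.

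\subsection{Free algebras}
The free graded $P$-algebra on a graded vector space $V$ is
\[
\foa V=V\oplus D(V),\qquad D(V)=P(0)\oplus\bigoplus_{m\geq2}P(m)\otimes_{\Sigma_m}V^{\otimes m}.
\]
Its summand of arity $m$ is spanned by the \emph{monomials} $\mu(v_1,\dots,v_m)$, with $\mu\in P(m)$ and $v_i\in V$ homogeneous. Morphisms of graded algebras out of $\foa V$ can be prescribed freely on $V$. So can derivations, that is, maps of degree one that satisfy the Leibniz rule
\[
d\,\mu(x_1,\dots,x_m)=(d\mu)(x_1,\dots,x_m)+\sum_i\pm\,\mu(x_1,\dots,dx_i,\dots,x_m).
\]
See \cite[Sections 5.2 and 6.3]{LV} for these facts.

\begin{lemma}\label{degrees}
Let $V$ be concentrated in degrees $>r$.
\begin{enumerate}[(1)]
\item For all $n$ we have $D(V)^n=D(V^{<n})^n$.
\item If $V^{r+1}=0$, then $D(V)^{n+1}=D(V^{<n})^{n+1}$ for all $n$. If moreover $P$ and $V$ are of finite type, then so is $\foa V$.
\end{enumerate}
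\end{lemma}

\begin{proof}
Let $x=\mu(v_1,\dots,v_m)\neq0$ with $m\geq2$. Tameness says that $|\mu|\geq 1-(m-1)(r+1)$. Hence, for every $j$,
\[
|x|\ \geq\ |v_j|+1+\sum_{i\neq j}\bigl(|v_i|-r-1\bigr).
\]
The terms of the sum are non-negative, which gives (1). If $V^{r+1}=0$ they are positive, so $|x|\geq|v_j|+m$. This gives the equality in (2). It also bounds $m$ and all the $|v_j|$ in terms of $|x|$, which gives the last assertion.
\end{proof}

\subsection{Minimal algebras}
Let $N=(\foa V,d)$ be a $P$-algebra. Take a vector space $W$ in degree $n$ and a linear map $d$ from $W$ to the cocycles of $N^{n+1}$. The algebra $\foa{V\oplus W}$, with the resulting derivation, is a \emph{KS-extension} of $N$ of degree $n$. A morphism $f:N\to A$ extends to it by any linear map $f:W\to A^n$ such that $dfw=fdw$ for $w\in W$. Indeed, by the Leibniz rule, the identities $d^2=0$ and $df=fd$ hold once they hold on generators.

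\begin{definition}\label{minimal}
A $P$-algebra $\M=(\foa V,d)$ is \emph{Sullivan $r$-minimal} if it is obtained from $P(0)$ by a well-ordered sequence of KS-extensions of non-decreasing degrees $>r$, with unions at limit stages. Equivalently, $V=V^{>r}$ has a well-ordered homogeneous basis, of non-decreasing degrees, such that the differential of each basis element lies in the subalgebra generated by its predecessors.
\end{definition}

For such an algebra we write $D=D(V)$. It satisfies
\begin{equation}\label{decomposable}
d\M\subset D .
\end{equation}
To see this, let $v$ be a basis element. Then $dv$ has positive degree $|v|+1$ and involves only generators of degree $\leq|v|$, so it is a sum of monomials of arity $\geq2$. The Leibniz rule does the rest.

\section{Existence of minimal models}\label{models}

We first give a criterion for a morphism to be a minimal model, and then build a morphism that meets it.

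Let $\M=V\oplus D$ be Sullivan $r$-minimal and let $f:\M\to A$ be any morphism. Put
\begin{align*}
Z^n(f)&=\{(x,a)\in D^{n+1}\oplus A^n\ :\ dx=0,\ fx=da\},\\
B^n(f)&=\{(dy,\,fy+db)\ :\ y\in D^n,\ b\in A^{n-1}\}.
\end{align*}
Up to a sign, these are the cocycles and coboundaries of the cone of $f|_D$. By \eqref{decomposable} we have $B^n(f)\subset Z^n(f)$, and there is a linear map
\[
\tau^n:V^n\longrightarrow Z^n(f)/B^n(f),\qquad v\longmapsto[(dv,fv)].
\]

\begin{lemma}\label{criterion}
If $\tau^n$ is bijective for every $n\in\mathbb Z$, then $f$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Since $\tau^n$ is onto, every element of $Z^n(f)$ has the form $(dy,fy+db)$ with $y\in\M^n$. Applied to $(0,a)$, for a cocycle $a\in A^n$, this shows that $H^nf$ is onto.

Now let $z=v+x\in V^n\oplus D^n$ be a cocycle with $fz=da$. Then $(dv,fv)=(-dx,-fx+da)$ lies in $B^n(f)$, so $v=0$. Hence $(z,a)\in Z^{n-1}(f)$, and by the first sentence $z$ is a coboundary.
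\end{proof}

\begin{theorem}\label{existence}
Suppose that $P$ is $r$-tame and that $A$ is an $r$-connected $P$-algebra. Then $A$ admits a Sullivan $r$-minimal model $f:\M\to A$, and $\M$ coincides with $P(0)$ in degrees $\leq r$. If $A$ is $(r+1)$-connected, and $H^*(A)$ and $P$ are of finite type, then $\M$ can be taken of finite type.
\end{theorem}

\begin{proof}
\emph{Construction.} Start from $\eta:P(0)\to A$ and treat the degrees $n=r+1,r+2,\dots$ in turn. Let $f_0:N_0\to A$ be what has been built before degree $n$, and put $Z_{-1}=B^n(f_0)$. Given $f_i:N_i\to A$, the space $Z_i=Z^n(f_i)$ contains $Z_{i-1}$. Choose a complement:
\[
Z_i=Z_{i-1}\oplus W_i .
\]
Adjoin $W_i$ to $N_i$ as a space of new generators of degree $n$, with
\[
dw=x,\qquad f_{i+1}w=a\qquad\text{for }w=(x,a)\in W_i .
\]
As $dx=0$ and $f_ix=da$, this defines a KS-extension $N_{i+1}$ and a morphism $f_{i+1}$ extending $f_i$. Take the union over $i\geq0$ and pass to degree $n+1$. The union over all degrees is a Sullivan $r$-minimal algebra $\M=V\oplus D$ with a morphism $f:\M\to A$.

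\emph{Verification.} Let $n>r$. By Lemma \ref{degrees}(1) we have $D^n\subset N_0$ and $D^{n+1}\subset\bigcup_iN_i$. Therefore
\[
B^n(f)=Z_{-1},\qquad Z^n(f)=\bigcup_iZ_i=B^n(f)\oplus W_0\oplus W_1\oplus\cdots .
\]
Since $V^n=\bigoplus_iW_i$ and $(dw,fw)=w$, the map $\tau^n$ is bijective.

Let $n\leq r$, so that $V^n=0$. By Lemma \ref{degrees}(1), $D$ coincides with $P(0)$ in degrees $\leq r+1$. In particular $\M^n=P(0)^n$. If $(x,a)\in Z^n(f)$, then $x\in P(0)$ and $\eta x=da$. As $A$ is $r$-connected, we get first $x=0$ and then $a=\eta y+db$ with $y\in P(0)^n$. So $Z^n(f)=B^n(f)$, and $\tau^n$ is again bijective. By Lemma \ref{criterion}, $f$ is a quasi-isomorphism.

\emph{Finite type.} The operad $P$ is also $(r+1)$-tame. So if $A$ is $(r+1)$-connected we may carry out the above with $r+1$ in place of $r$, and then $V^{r+1}=0$. The projection $Z^n(f)/(0\oplus dA^{n-1})\to D^{n+1}$ has kernel $H^n(A)$, and $0\oplus dA^{n-1}\subset B^n(f)$. With Lemma \ref{degrees}(2), this gives
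\[
\dim V^n=\dim Z^n(f)/B^n(f)\ \leq\ \dim H^n(A)+\dim D(V^{<n})^{n+1}.
\]
By the same lemma, the right side is finite when $V^{<n}$ is finite dimensional. By induction $V$ is of finite type, and hence so is $\M$.
\end{proof}

\section{Uniqueness of minimal models}\label{unique}

Every result of this section is an application of the following lemma.

\begin{lemma}\label{lifting}
Let $\M$ be Sullivan $r$-minimal, let $u:\M\to Y$ be a morphism of $P$-algebras and let $p:X\to Y$ be a quasi-isomorphism of $P$-algebras. If either $p$ or $u$ is surjective, there is a morphism $s:\M\to X$ with $ps=u$.
\end{lemma}

\begin{proof}
We define $s$ by induction along a basis as in Definition \ref{minimal}. Let $v$ be a basis element of degree $n$, and suppose $s$ is defined on the subalgebra $N$ generated by its predecessors. The cocycle $s(dv)$ is sent by $p$ to the coboundary $d(uv)$, so $s(dv)=dx$ for some $x\in X^n$. Then $uv-px$ is a cocycle. After adding a cocycle to $x$, we have $uv-px=dy$ with $y\in Y^{n-1}$.

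We claim that $y=px'$ for some $x'$. This is clear if $p$ is surjective. If $u$ is surjective, note that $\M^{n-1}=N^{n-1}$ by Lemma \ref{degrees}(1), so $y\in u(N)=ps(N)$. Now put $sv=x+dx'$. Then $dsv=sdv$ and $psv=uv$.
\end{proof}

\begin{corollary}\label{rigid}
A quasi-isomorphism $g:\M\to\M'$ between Sullivan $r$-minimal algebras is invertible.
\end{corollary}

\begin{proof}
Lemma \ref{lifting} with $u=\id$ gives $s$ with $gs=\id$. As $s$ is a quasi-isomorphism, it gives likewise $s'$ with $ss'=\id$. Then $g=gss'=s'$, so $s$ is inverse to $g$.
\end{proof}

For a $P$-algebra $A$, let $A[t,dt]=A\otimes\mk[t,dt]$, where $\mk[t,dt]$ is the commutative algebra of polynomial forms on the line. Evaluation at $0$ and $1$ gives morphisms of $P$-algebras $\delta^0,\delta^1:A[t,dt]\to A$. As in \cite{CR}, a \emph{homotopy} $h:f_0\simeq f_1$ between morphisms with target $A$ is a morphism $h$ to $A[t,dt]$ with $\delta^0h=f_0$ and $\delta^1h=f_1$.

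\begin{theorem}\label{uniqueness}
Suppose that $P$ is $r$-tame and that $f:\M\to A$ and $f':\M'\to A$ are Sullivan $r$-minimal models. Then some morphism $g:\M\to\M'$ satisfies $f'g\simeq f$. Every such $g$ is an isomorphism, and any two are homotopic.
\end{theorem}

\begin{proof}
Consider the $P$-algebra and the morphisms
\[
X=\{(z,\gamma)\in\M'\times A[t,dt]:\delta^0\gamma=f'z\},\qquad \pi(z,\gamma)=z,\qquad p(z,\gamma)=\delta^1\gamma .
\]
The kernel of $\pi$ is $A\otimes\Ker(\delta^0:\mk[t,dt]\to\mk)$, which is acyclic in characteristic zero. So $\pi$ and its section $j(z)=(z,f'z\otimes1)$ are quasi-isomorphisms. Since $pj=f'$ and $p(0,a\otimes t)=a$, the morphism $p$ is a surjective quasi-isomorphism.

A morphism $s:\M\to X$ with $ps=f$ is the same thing as a morphism $g=\pi s$ together with a homotopy $f'g\simeq f$. One exists by Lemma \ref{lifting}. Any such $s$ is a quasi-isomorphism, hence so is $g$, and $g$ is invertible by Corollary \ref{rigid}.

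Let $s_0,s_1$ be two such morphisms. Let $E\subset X[t,dt]$ be the preimage of the subalgebra $A\otimes1$ under $p\otimes\id$, and consider
\[
q=(\delta^0,\delta^1):E\longrightarrow X\times_AX=\{(x_0,x_1):px_0=px_1\}.
\]
It is onto, because $(x_0,x_1)=q(x_0\otimes(1-t)+x_1\otimes t)$. Its kernel is the tensor product of $\Ker p$ with the complex of forms killed by $\delta^0$ and $\delta^1$, and this is acyclic because $\Ker p$ is. So Lemma \ref{lifting} lifts $(s_0,s_1)$ to a morphism $h:\M\to E$. Then $(\pi\otimes\id)h$ is a homotopy $\pi s_0\simeq\pi s_1$.
\end{proof}

\begin{remark}
The introduction of \cite{CR} asks only that the generators of a minimal model have positive degrees. For an $r$-connected algebra this is the same notion. The proof of \eqref{decomposable} still applies, so the first generator is a cocycle that is not a coboundary, and its degree must exceed $r$.
\end{remark}

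\section{Chain algebras and two examples}\label{last}

The same argument gives the existence theorem for differentials of degree $-1$, which is \cite[Theorem 7.1]{CR}. Tameness and connectedness are now read in homological degrees.

\begin{theorem}
Theorem \ref{existence} holds for operads and algebras in chain complexes. The model satisfies $d\M\subset D$ and needs only one KS-extension in each degree.
\end{theorem}

\begin{proof}
Lemma \ref{degrees} does not involve differentials. Define $Z_n(f)$ and $B_n(f)$ by the same formulas as before, now with $x\in D_{n-1}$ and $b\in A_{n+1}$, and run the same construction. A new generator $w=(x,a)$ has $dw=x\in D$. If $x$ has degree $0$, then $x\in P(0)$ and $\eta x=da$, so $x=0$. Thus $dw$ is always a sum of monomials of arity $\geq2$, and \eqref{decomposable} holds at every stage. This is all that Lemma \ref{criterion} uses.

By Lemma \ref{degrees}(1), generators of degree $\geq n$ change neither $Z_n(f)$ nor $B_n(f)$. So $W_i=0$ for $i\geq1$, and the verification is unchanged. The finite type estimate becomes $\dim V_n\leq\dim H_n(A)+\dim D(V_{<n})_{n-1}$.
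\end{proof}

We return to cochain complexes and justify the two conventions of the introduction. By Theorem \ref{uniqueness}, it is enough in each case to examine the model that we have constructed.

\begin{example}\label{length}
Take unital commutative algebras, $r=0$, and $A=H^*(S^1\vee S^2;\mk)$ with zero differential. The construction gives one generator $u$ of degree $1$, and generators $v_0,v_1,\dots$ of degree $2$, with
\[
du=0,\qquad dv_0=0,\qquad dv_{i+1}=uv_i .
\]
Also $V^3\neq0$, since $(v_0^2,0)\in Z^3(f)$ and $B^3(f)=0$. So $\M$ is not generated in degrees $\leq2$. Define $T:\M^2\to\M^2$ by $dx=u\cdot Tx$.

Suppose that $\M$ were the union of KS-extensions of non-decreasing positive degrees indexed by $\mathbb N$. Some extension would have degree $>2$, so only finitely many would have degree $2$. The map $T$ sends the degree $2$ part of each of these stages into the preceding stage, so it would be nilpotent. But $Tv_{i+1}=v_i$ for all $i$.
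\end{example}

\begin{example}\label{finite}
Let $P$ be any $r$-tame operad, and let $U$ have a basis $u_1,\dots,u_m$ in degree $r+2$. Let $A=P(0)\oplus U$ be the quotient of $\foa U$ by the monomials of arity $\geq2$. This algebra is finite dimensional and $(r+1)$-connected. Its model has $V^{r+1}=0$ and $D^{r+2}=D^{r+3}=0$, so $V^{r+2}\cong U$. The map $\mu\mapsto\mu(u_1,\dots,u_m)$ then embeds a shifted copy of $P(m)$ in $\M$. So $\M$ is not of finite type unless $P(m)$ is.

A hypothesis on $P$ is needed even if one asks only that $V$ be of finite type. Take $r=0$ and $\dim U=1$. Let $P$ vanish outside arities $1$ and $2$, with $P(2)$ an infinite dimensional trivial representation in degree $0$. Then $V^3\cong D^4\cong P(2)$.
\end{example}

\end{document}
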